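\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[The Lin--Ni problem on Lipschitz domains]
{The sharp exponent for the Lin--Ni problem on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $-\Delta u+\lambda u=u^p$ with the Neumann condition on a bounded Lipschitz domain in $\R^n$, $n\ge3$. We show that the Lin--Ni--Takagi theorem, that all solutions are constant for small $\lambda$, holds on every such domain if and only if $p\le n/(n-2)$. It holds for all Sobolev subcritical exponents on $C^1$ domains and on polyhedra, but can fail for a subcritical exponent however small the Lipschitz constant is.
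\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Neumann problem
\begin{equation}\label{eq}
-\Delta u+\lambda u=u^p,\quad u>0\ \mbox{ in }\Omega,\qquad
\partial_\nu u=0\ \mbox{ on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain, $n\ge3$, $p>1$, $\lambda>0$ and $\nu$ is the outer unit normal. It describes steady states of the Keller--Segel model of chemotaxis and of the shadow Gierer--Meinhardt system, with $1/\lambda$ playing the role of the diffusion coefficient. Since fast diffusion tends to erase spatial patterns, one expects the constant $\lambda^{1/(p-1)}$ to be the only solution when $\lambda$ is small. We write
\[
p_*:=\frac{n}{n-2},\qquad p^*:=\frac{n+2}{n-2}
\]
for the exponents of Serrin and Sobolev.

For smooth $\Omega$ and $p<p^*$, this expectation was confirmed by Lin, Ni and Takagi \cite{LNT}, following earlier work of Ni and Takagi \cite{NT}. Their proof rests on an a priori bound, obtained by the blow-up method of Gidas and Spruck \cite{GS}. Lin and Ni \cite{LN} conjectured that the restriction on $p$ is unnecessary. For $p=p^*$ the answer turned out to depend on the dimension and on the mean curvature of $\partial\Omega$ (see \cite{DRW,WWY,WXY,YZ} and the references there). For $p<p^*$, explicit ranges of $\lambda$ are known on convex domains \cite{DK}.

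In the subcritical range, the variational theory of \eqref{eq} needs only the compactness of $H^1(\Omega)\subset L^{p+1}(\Omega)$, which holds on every Lipschitz domain. It is thus natural to ask whether the theorem of \cite{LNT} holds in this generality. A priori bounds for the Dirichlet problem on Lipschitz domains were studied by McKenna and Reichel \cite{MR}, but to our knowledge the question for \eqref{eq} has not been answered. Our purpose is to answer it. We find that the critical exponent for the class of Lipschitz domains is $p_*$ instead of $p^*$. For each $p>p_*$ we construct a Lipschitz domain, smooth except at one point, on which \eqref{eq} has infinitely many solutions for every $\lambda>0$. Corners and edges are not the cause, since the theorem remains true for all $p<p^*$ on polyhedra, convex or not. The solutions instead concentrate in a sequence of small wells in the boundary.

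In Section \ref{pre} we fix the notation and collect the known results that we use. The main results are stated in Section \ref{main} and proved in Sections \ref{pos} and \ref{neg}. Section \ref{rem} contains some further remarks.

\section{Preliminaries and known results}\label{pre}

We write $x=(x',x_n)$, $B_r=\{|x|<r\}$ and $2^*=p^*+1$. A bounded domain $\Omega$ is called \emph{$M$-Lipschitz} if, near each boundary point and in suitable orthonormal coordinates, it has the form $\{x_n>\gamma(x')\}$ with ${\rm Lip}\,\gamma\le M$. By a solution of \eqref{eq} we mean a positive weak solution in $H^1(\Omega)\cap L^\infty(\Omega)$. We consider the following two properties of the pair $(\Omega,p)$.
\begin{itemize}
\item[(P1)] For each $\Lambda>0$, the solutions of \eqref{eq} with $0<\lambda\le\Lambda$ are uniformly bounded.
\item[(P2)] There exists $\lambda_0>0$ such that every solution of \eqref{eq} with $0<\lambda<\lambda_0$ is constant.
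\end{itemize}

If $-\Delta u=f$ in $\{x_n>\gamma(x')\}$ with the Neumann condition, then $\hat u(x):=u(x',\gamma(x')+|x_n|)$ satisfies
\begin{equation}\label{refl}
-{\rm div}(A\nabla\hat u)=\hat f
\end{equation}
across $\{x_n=0\}$. Here $A$ is symmetric, measurable and uniformly elliptic, with constants depending only on ${\rm Lip}\,\gamma$. Hence the De Giorgi--Moser estimates \cite[Chapter 8]{GT} hold up to the boundary. In particular, the Neumann resolvent $G_\lambda=(-\Delta+\lambda)^{-1}$ is compact from $L^\infty(\Omega)$ to $C(\overline\Omega)$. The next bounds for its kernel follow by integrating in time the two-sided Gaussian bounds for the Neumann heat kernel.

\begin{thm}[\cite{BH}]\label{green}
For a bounded Lipschitz domain $\Omega$ there are $c,C>0$, depending only on $\Omega$, such that for all $\lambda>0$,
\begin{align*}
0<G_\lambda(x,y)&\le C\big(|x-y|^{2-n}+\lambda^{-1}\big),\\
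G_\lambda(x,y)&\ge c\,|x-y|^{2-n}\quad\mbox{if }\lambda|x-y|^2\le1.
\end{align*}
\end{thm}

For a Lipschitz epigraph $\cO$, let $S(\cO)>0$ be the infimum of $\|\nabla\phi\|_{L^2(\cO)}^2$ over all $\phi\in C_c^\infty(\R^n)$ with $\|\phi\|_{L^{2^*}(\cO)}=1$. Let $S_+$ be its value for the half-space. The following is obtained by concentrating a truncated Aubin--Talenti function at a boundary point.

\begin{thm}[\cite{AM,W}]\label{am}
If $\partial\cO$ is smooth and has positive mean curvature at some point, then $S(\cO)<S_+$.
\end{thm}

\section{Main results}\label{main}

We say that a bounded Lipschitz domain $\Omega$ is \emph{conical} if every limit of $(\Omega-x_i)/r_i$, with $x_i\in\overline\Omega$ and $r_i\to0$, is a cone with respect to some vertex. Limits are taken in the sense of locally uniform convergence of the graph functions, and $\R^n$ counts as a cone.

\begin{thm}\label{thm1}
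Let $\Omega$ be a bounded $M$-Lipschitz domain. Then (P1) and (P2) hold in each of the following cases.
\begin{itemize}
\item[(1)] $1<p\le p_*+\delta$, where $\delta>0$ depends only on $n$ and $M$.
\item[(2)] $1<p\le q<p^*$ and $M\le M_0$, where $M_0>0$ depends only on $n$ and $q$.
\item[(3)] $1<p<p^*$ and $\Omega$ is conical. This includes $C^1$ domains, Lipschitz polyhedra and their images under $C^1$ diffeomorphisms of $\R^n$.
\end{itemize}
\end{thm}

Theorem \ref{thm1} is proved by adapting known Liouville arguments. Our principal result shows that the dependence of $\delta$ on $M$, and of $M_0$ on $q$, cannot be removed.

\begin{thm}\label{thm2}
Consider the following statement.
\begin{itemize}
\item[(F)] For every $\lambda>0$, problem \eqref{eq} has a sequence of solutions $u_j$ with $\|u_j\|_{L^\infty(\Omega)}\to\infty$.
\end{itemize}
Then we have the following.
\begin{itemize}
\item[(1)] Given $p_*<p_0\le p_1<\infty$, there is a bounded Lipschitz domain on which (F) holds for all $p\in[p_0,p_1]$.
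\item[(2)] Given $M>0$, there are a bounded $M$-Lipschitz domain and an exponent $p\in(p_*,p^*)$ for which (F) holds.
\end{itemize}
In both cases the boundary is $C^\infty$ except at one point.
\end{thm}

Since \eqref{eq} has only one constant solution, (F) excludes both (P1) and (P2). The two theorems therefore give the following.

\begin{cor}\label{cor}
Property (P2) holds on every bounded Lipschitz domain if and only if $p\le p_*$. Let $p_n(M)$ be the supremum of all $q$ such that (P2) holds for every $p\in(1,q)$ on every bounded $M$-Lipschitz domain. Then
\[
p_*<p_n(M)<p^*\ \mbox{ for all }M>0,\qquad
\lim_{M\to0}p_n(M)=p^*,\qquad \lim_{M\to\infty}p_n(M)=p_*.
\]
The same statements hold for (P1).
\end{cor}

\section{Proof of Theorem \ref{thm1}}\label{pos}

Let $K$ be either $\R^n$ or the epigraph of an $M$-Lipschitz function, with $0\in\overline K$. We call such a set an \emph{$M$-model}. A \emph{normalized solution} on $K$ is a weak solution of
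\begin{equation}\label{lim}
-\Delta U=U^p\ \mbox{ in }K,\qquad \partial_\nu U=0\ \mbox{ on }\partial K,\qquad 0\le U\le U(0)=1.
\end{equation}
It is positive by the strong maximum principle applied to \eqref{refl}.

\begin{lem}\label{cpt}
Let $K_i$ be $M_i$-models, and suppose that $M_i\to M$, $p_i\to p>1$, $\lambda_i\to0$ and $\rho_i\to\infty$. Let $U_i$ solve $-\Delta U_i+\lambda_iU_i=U_i^{p_i}$ in $K_i\cap B_{\rho_i}$, with the Neumann condition on $\partial K_i\cap B_{\rho_i}$ and $0\le U_i\le U_i(0)=1$. Then a subsequence of $K_i$ converges to an $M$-model which carries a normalized solution.
\end{lem}

\begin{proof}
Along a subsequence, either $K_i$ eventually contains any given ball, or the graph functions $\gamma_i$ converge locally uniformly. In the second case we extend $U_i$ by the reflection $x_n\mapsto2\gamma_i(x')-x_n$. By \eqref{refl}, the functions $U_i$ are locally bounded in $H^1$ and in $C^\alpha$ for some $\alpha>0$. A subsequence thus converges locally uniformly and weakly in $H^1_{\rm loc}$. Since $\chi_{K_i}\to\chi_K$ a.e., we may pass to the limit in the weak formulation for each test function in $C_c^\infty(\R^n)$.
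\end{proof}

\begin{lem}\label{blow}
Let $\Omega$ be a bounded $M$-Lipschitz domain. If (P1) fails, then some limit of $(\Omega-x_i)/r_i$, with $x_i\in\overline\Omega$ and $r_i\to0$, is an $M$-model (up to a rotation) which carries a normalized solution. If (P1) holds, then so does (P2).
\end{lem}

\begin{proof}
We argue as in \cite{GS,LNT}. Suppose that $\lambda_i\le\Lambda$ and $m_i=\max u_i=u_i(x_i)\to\infty$. We may assume that $x_i$ converges. With $r_i=m_i^{-(p-1)/2}$, Lemma \ref{cpt} applies to $u_i(x_i+r_ix)/m_i$ and gives the first claim.

Now assume (P1), and let $u_i$ be solutions with $\lambda_i\to0$. They are equicontinuous and $\int u_i^p=\lambda_i\int u_i\to0$, so $u_i\to0$ uniformly. Let $\bar u_i$ be the mean of $u_i$ and $\mu_1$ the first positive Neumann eigenvalue. Testing the equation with $u_i-\bar u_i$, we obtain
\[
\mu_1\int_\Omega(u_i-\bar u_i)^2\le\int_\Omega(u_i^p-\bar u_i^p)(u_i-\bar u_i)
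\le p\|u_i\|_{L^\infty}^{p-1}\int_\Omega(u_i-\bar u_i)^2 .
\]
Hence $u_i$ is constant for large $i$.
\end{proof}

Part (a) of the next lemma reduces to a known result for \eqref{refl} (cf.\ \cite{KLS}). Part (b) uses moving spheres \cite{LZ} with a fixed center, as in \cite{DQ}.

\begin{lem}\label{liou}
A model $K$ carries no normalized solution if (a) $1<p\le p_*$, or (b) $1<p<p^*$ and $K$ is a cone.
\end{lem}

\begin{proof}
(a) We may assume that $-{\rm div}(A\nabla U)=U^p$ in $\R^n$. The fundamental solution of this operator is comparable to $|x-y|^{2-n}$ \cite{LSW}. Thus $U(x)\ge c\int|x-y|^{2-n}U^p\,dy$. With $m(r)=\int_{B_r}U^p$, we get $U\ge cr^{2-n}m(r)$ in $B_r$, and so
\[
m(r)^{p-1}\le Cr^{p(n-2)-n}.
\]
If $p<p_*$, letting $r\to\infty$ gives $U\equiv0$. If $p=p_*$, then $m$ is bounded. This contradicts $U\ge c|x|^{2-n}$ for $|x|\ge1$.

(b) Translate the vertex to the origin. The Kelvin transform
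\[
U_\mu(x)=(\mu/|x|)^{n-2}U(\mu^2x/|x|^2)
\]
preserves the Dirichlet integral on $K$ for functions supported away from $0$ and $\infty$. Hence, away from the origin, $U_\mu$ is a weak Neumann solution of
\[
-\Delta U_\mu=(\mu/|x|)^\tau U_\mu^p,\qquad\tau=n+2-p(n-2)>0.
\]
Let $w=(U-U_\mu)_+$ in $K\cap B_\mu$, extended by zero, and let $A_\mu=\{w>0\}$. For a cutoff function $\zeta$ vanishing near the origin, we test the two equations with $\zeta^2w$ and obtain
\[
\int_K|\nabla(\zeta w)|^2\le p\int_K\zeta^2w^2+\int_K|\nabla\zeta|^2w^2.
\]
Since $w\le1$ and $n\ge3$, we may let $\zeta\to1$ in such a way that the last term tends to zero. The Sobolev and H\"older inequalities then give $\|w\|_{L^{2^*}}^2\le C|A_\mu|^{2/n}\|w\|_{L^{2^*}}^2$. Thus $A_\mu$ is empty whenever its measure is smaller than a fixed constant.

The set $I=\{\mu>0:A_\mu=\emptyset\}$ therefore contains all small $\mu$, and it is closed in $(0,\infty)$. If $\mu\in I$, then $U_\mu-U$ is nonnegative and strictly superharmonic in $K\cap B_\mu\setminus\{0\}$, hence positive there. So $|A_{\mu'}|\to0$ as $\mu'\to\mu$, and $I$ is open. Consequently $I=(0,\infty)$, which means that
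\[
U(rx)\ge r^{-(n-2)/2}U(x)\quad\mbox{for }x\in K,\ r\ge1.
\]
Fix a ball $B$ with $\overline B\subset K$. Then $-\Delta U\ge c\,r^{-(p-1)(n-2)/2}U$ in $rB$. The first Dirichlet eigenvalue of $rB$ is $Cr^{-2}$ and $(p-1)(n-2)/2<2$, so this is impossible for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{blow}, it suffices to exclude normalized solutions on the relevant models.

(1) The case $p\le p_*$ is Lemma \ref{liou} (a). If no $\delta$ existed, there would be normalized solutions on $M$-models with exponents $p_i\downarrow p_*$. Lemma \ref{cpt} would then give one with exponent $p_*$, a contradiction.

(2) If no $M_0$ existed, there would be normalized solutions on $M_i$-models with $M_i\to0$ and $p_i\in[p_*,q]$. In the limit we would obtain one on $\R^n$ or on a half-space, contrary to Lemma \ref{liou} (b).

(3) The assertion follows from Lemma \ref{liou} (b), and we only need to check the examples. For a $C^1$ domain, every limit is $\R^n$ or a half-space.

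For a polyhedron, triangulate $\overline\Omega$ and consider the closed simplices $F$ of all dimensions. Along a subsequence, each ratio ${\rm dist}(x_i,F)/r_i$ is either bounded or tends to infinity. The simplices of the first kind have a common point, by compactness. By Hoffman's error bound for linear inequalities \cite{H}, they have a common point $y_i$ with $|y_i-x_i|\le Cr_i$. Hence, for some $\rho_i\to\infty$, every simplex meeting the ball $B_{\rho_ir_i}(y_i)$ contains $y_i$. In this ball $\Omega$ is a cone with vertex $y_i$, and so the limit is a cone. Finally, a $C^1$ diffeomorphism changes each limit only by a linear map.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{neg}

Both domains come from one construction. Let $\gamma\le0$ be a smooth function on $\R^{n-1}$ with support in $\{|x'|<2\}$, and put $\cO=\{x_n>\gamma(x')\}$. Fix a smooth bounded convex domain $\Omega_0\subset\{x_n>0\}$ containing $B_1\cap\{x_n>0\}$. With $z_j=2^{-j}e_1$ and $\varepsilon_j=4^{-j}$, define
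\begin{equation}\label{dom}
\Gamma(x')=\sum_{j\ge4}\varepsilon_j\,\gamma\Big(\frac{x'-z_j'}{\varepsilon_j}\Big),\qquad
\Omega=\Omega_0\cup\{\Gamma(x')<x_n\le0\}.
\end{equation}
The summands have disjoint supports. Hence $\Omega$ is $({\rm Lip}\,\gamma)$-Lipschitz, and $\partial\Omega$ is smooth away from the origin. The rescaled domain $D_j=(\Omega-z_j)/\varepsilon_j$ satisfies
\begin{equation}\label{loc}
D_j\cap B_{2^{j-2}}=\cO\cap B_{2^{j-2}}.
\end{equation}

Given $\lambda>0$, put $\lambda_j=\lambda\varepsilon_j^2$, and let $N_j$ be the Neumann resolvent $(-\Delta+\lambda_j)^{-1}$ on $D_j$. Theorem \ref{green} and scaling give
\begin{equation}\label{Nj}
\begin{aligned}
0<N_j(x,y)&\le C\big(|x-y|^{2-n}+\lambda^{-1}\varepsilon_j^{n-2}\big)\le C_\lambda|x-y|^{2-n},\\
N_j(x,y)&\ge c\,|x-y|^{2-n}\quad\mbox{if }\lambda_j|x-y|^2\le1.
\end{aligned}
\end{equation}
Here $c$ and $C$ depend only on $\Omega$, and $C_\lambda$ only on $\Omega$ and $\lambda$. To prove (F), it suffices to find for all large $j$ a solution of
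\begin{equation}\label{resc}
-\Delta U_j+\lambda_jU_j=U_j^p\ \mbox{ in }D_j,\qquad\partial_\nu U_j=0\ \mbox{ on }\partial D_j,
\end{equation}
with $\liminf_j\max U_j>0$. Indeed, we may then take $u_j(x)=\varepsilon_j^{-2/(p-1)}U_j((x-z_j)/\varepsilon_j)$.

\subsection{Deep wells}

Since $p_0>p_*$, we can fix $a$ with
\begin{equation}\label{a}
n/p_0<a<n-2.
\end{equation}
Let $L$ be large. Let $\theta$ be the convolution of $\max\{-L,\min\{t,0\}\}$ with an even nonnegative mollifier supported in $(-1,1)$. We use \eqref{dom} with
\[
\gamma(x')=\theta\big(2L(|x'|-1)\big).
\]
The well $T=\{\gamma(x')<x_n\le0\}$ has the following two properties.
\begin{itemize}
\item[(T1)] The set $T\cap\{x_n<-1\}$ is convex. It lies between the cylinders of radii $1/4$ and $1$ over the interval $-L<x_n<-1$.
\item[(T2)] For $-L+1<x_n<-1$, the set $T$ coincides with the cone $\{2L|x'|<x_n+2L\}$, whose vertex is $o=-2Le_n$.
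\end{itemize}
Put $T_r=T\cap B_r(o)$ and $r_1=3L/2$. Let $\ell(v)$ denote the mean value of $v$ over $T_{r_1}$. For large $j$, define a continuous weight on $\overline{D_j}$ by
\[
H=1\ \mbox{ on }\overline T\cup B_2,\qquad H=(|x|/2)^{-a}\ \mbox{ elsewhere}.
\]
The next lemma is a Harnack-type inequality for $N_j$, with an error of lower order than the natural size $L^2$.

\begin{lem}\label{key}
There are constants $c_1>0$, $C_1\ge1$ and $L_0$, depending only on $n$ and $a$, with the following property. Let $L\ge L_0$, $\lambda>0$ and $j\ge j_0(n,a,p_0,L,\lambda)$. If $0\le f\le H^{p_0}$, then $v=N_jf$ satisfies
\begin{gather}
c_1L^2\ell(f)-C_1L^{7/4}\le\ell(v)\le C_1L^2,\label{k1}\\
0\le v\le C_1\big(\ell(v)+L^{7/4}\big)H\quad\mbox{in }D_j.\label{k2}
\end{gather}
\end{lem}

\begin{proof}
In this proof, $c$ and $C$ depend only on $n$ and $a$.

\emph{Step 1: the far region.} By \eqref{Nj} and $ap_0>n$, we have $v\le C'(1+|x|)^{2-n}$, where $C'$ is independent of $j$ and $f$. Since $a<n-2$, there is $R\ge2L$, also independent of $j$ and $f$, such that
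\begin{equation}\label{far}
v\le H\quad\mbox{in }D_j\setminus B_R.
\end{equation}
We take $j$ so large that $2^{j-2}>R$ and $\lambda_j\le L^{-4}$.

\emph{Step 2: a barrier.} For $1\le s<L$, let $m_s$ be the supremum of $v$ on $T\cap\{x_n=-s\}$. Put $m_L=0$. We claim that
\begin{equation}\label{bar}
v\le(m_s+Cs^2)H\quad\mbox{in }\cO\cap B_R\cap\{x_n>-s\}.
\end{equation}
Let $A=m_s+Cs^2$ and
\[
b_1=A-\tfrac12(x_n+s)^2,\qquad b_2=A(|x|/2)^{-a}.
\]
We have $-\Delta b_1=1\ge f$. Also $\partial_\nu b_1\ge0$ on $\partial\cO\cap\{x_n\ge-s\}$, because $\nu_n<0$. For $|x|\ge2$ and $x_n>0$, the inequality $ap_0>a+2$ gives
\[
-\Delta b_2=\tfrac14Aa(n-2-a)(|x|/2)^{-a-2}\ge f
\]
if $C$ is large. Moreover $\partial_\nu b_2=0$ on $\{x_n=0,\ |x|\ge2\}$.

In $\{x_n\ge0\}$ we have $b_1<b_2$ on $|x|=2$, and $b_2<b_1$ on $|x|=4$ if $C$ is large. Define $b=b_1$ on $T\cup B_2$, $b=\min\{b_1,b_2\}$ on the half-annulus $2\le|x|\le4$, and $b=b_2$ on the rest of $\cO$. Then $0<b\le AH$, and $b$ is a weak Neumann supersolution of $-\Delta b+\lambda_jb=f$ in the region in \eqref{bar}. It dominates $v$ on $|x|=R$, by \eqref{far}, and on $T\cap\{x_n=-s\}$. The weak maximum principle proves \eqref{bar}.

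Taking $s=L$, we find $v\le CL^2$ in $T$. This gives the upper bound in \eqref{k1}. For large $L$ it also gives
\begin{equation}\label{small}
|\Delta v|\le1\ \mbox{ in }T,\qquad\lambda_j\int_Tv\le1.
\end{equation}

\emph{Step 3: oscillation in the well.} Let $-L\le t\le-\sqrt L$. Choose $\zeta(x_n)$ equal to $1$ for $|x_n-t|\le3$ and to $0$ for $|x_n-t|\ge\sqrt L/2$, with $|\zeta'|\le CL^{-1/2}$. Testing the equation with $\zeta^2v\chi_T$, we obtain
\[
\int_T\zeta^2|\nabla v|^2\le4\int_T|\zeta'|^2v^2+2\int_T\zeta^2v\le CL^{7/2}.
\]
By (T1), the set $T\cap\{|x_n-t|<3\}$ is convex, has diameter at most $7$ and contains a ball of radius $1/4$. Its Sobolev and Poincar\'e constants are thus bounded in terms of $n$. We apply Moser's local bound, with cutoff functions of $x_n$, to $v$ minus its mean over this set. In view of \eqref{small}, this yields
\begin{equation}\label{osc}
\mathop{\rm osc}_{T\cap\{|x_n-t|<2\}}v\le CL^{7/4}.
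\end{equation}

\emph{Step 4: spherical means.} For $L+2\le r\le2L-1$, let $\bar v(r)$ be the mean of $v$ over $\Sigma_r=T\cap\partial B_r(o)$. By (T2), the sets $\Sigma_r$ are dilates about $o$ of one spherical cap. They satisfy $c\le|\Sigma_r|\le C$, and $|x_n+2L-r|\le1/L$ on $\Sigma_r$. Testing the equation with functions of $|x-o|$, we get
\[
-|\Sigma_r|\,\bar v'(r)=Q(r)-\lambda_j\int_{T_r}v,\qquad Q(r):=\int_{T_r}f.
\]
The function $Q$ is nonnegative and nondecreasing, and $\bar v(2L-1)\ge0$. Integrating and using \eqref{small}, we find
\begin{equation}\label{ode}
\begin{aligned}
\bar v(r')&\le\bar v(r)+CL&&\mbox{for }r\le r',\\
\bar v(r)&\le\bar v(r_1)+CLQ(r_1)&&\mbox{for }r\le r_1,\\
\bar v(r_1)&\ge cLQ(r_1)-CL.
\end{aligned}
\end{equation}
In particular, $\bar v(r)\le C(\bar v(r_1)+L)$ for all $r$.

Let $x\in T$ with $x_n\le-\sqrt L$, and put $r=\max\{L+2,x_n+2L\}$. By \eqref{osc},
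\begin{equation}\label{cmp}
|v(x)-\bar v(r)|\le CL^{7/4}.
\end{equation}
For $x\in T_{r_1}$ we have $r\le r_1$. Hence \eqref{ode} and \eqref{cmp} give
\[
\ell(v)\ge\bar v(r_1)-CL^{7/4}.
\]
Since $Q(r_1)\ge cL\,\ell(f)$, the lower bound in \eqref{k1} follows. We also obtain $v\le C(\ell(v)+L^{7/4})$ on $T\cap\{x_n\le-\sqrt L\}$. Combining this with \eqref{far} and with \eqref{bar} for $s=\sqrt L$, we arrive at \eqref{k2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (1)]
Put $\kappa=2C_1$, and fix $L\ge L_0$ so large that
\[
c_1\kappa^{-p_1}L^2\ge(C_1+1)L^{7/4}.
\]
This determines $\Omega$ independently of $p\in[p_0,p_1]$ and of $\lambda$. For $j\ge j_0$, consider
\[
\mathcal K=\{u\in C(\overline{D_j}):0\le u\le\kappa H,\ \ell(u)=1\}.
\]
This set is bounded, closed and convex, and it contains $H$.

For $u\in\mathcal K$, let $f=(u/\kappa)^p$ and $v=N_jf$. Then $0\le f\le H^{p_0}$, and $\ell(f)\ge\kappa^{-p_1}$ by Jensen's inequality. By \eqref{k1} we have $\ell(v)\ge L^{7/4}$. By \eqref{k2}, the function $v/\ell(v)$ therefore lies in $\mathcal K$. The map $u\mapsto v/\ell(v)$ is continuous and compact, so it has a fixed point $u$ by Schauder's theorem. The function
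\[
U_j=\big(\kappa^p\ell(v)\big)^{-1/(p-1)}u
\]
satisfies $U_j=N_j(U_j^p)$, and so it is a positive solution of \eqref{resc}. Since $\ell(u)=1$ and $\ell(v)\le C_1L^2$, its maximum is bounded below independently of $j$.
\end{proof}

\subsection{Shallow wells}

Given $M>0$, we now use \eqref{dom} with any $\gamma$ which has a nondegenerate minimum and satisfies ${\rm Lip}\,\gamma\le M$. By Theorem \ref{am}, $S:=S(\cO)<S_+$. This has the following standard consequence.

\begin{lem}\label{cc}
Let $v_i\in H^1(\cO)$ satisfy $\|v_i\|_{L^{2^*}}=1$ and $\|\nabla v_i\|_{L^2}^2\to S$. Then $\{v_i\}$ is precompact in $L^{2^*}(\cO)$.
\end{lem}

\begin{proof}
Pass to a weak limit $v$ and put $w_i=v_i-v$. Then $w_i\to0$ in $L^2$ on bounded sets. Take a finite partition of unity $\sum\zeta_k^2=1$ in which one function is supported outside a large ball, where $\partial\cO$ is flat, and the others have small supports. Flatten the boundary on each support and apply the half-space inequality to $\zeta_kw_i$. Since the supports can be taken arbitrarily small, we obtain
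\[
S_+\|w_i\|_{L^{2^*}}^2\le\|\nabla w_i\|_{L^2}^2+o(1).
\]
With $t=\int|v|^{2^*}$, the Brezis--Lieb lemma gives $S\ge St^{2/2^*}+S_+(1-t)^{2/2^*}$. Hence $t=1$.
\end{proof}

We look for solutions near the extremals for $S$. We use the penalization method of del Pino and Felmer \cite{DF}, with a decaying penalty as in \cite{MV}.

\begin{proof}[Proof of Theorem \ref{thm2} (2)]
In this proof, $c$ and $C$ depend only on $\Omega$. We write $\|u\|^2=\int_{D_j}(|\nabla u|^2+\lambda_ju^2)$. The phrase ``for large $j$'' allows dependence on all the other parameters, including $\lambda$.

\emph{Step 1: the penalty.} For large $R$, define
\[
V(x)=\eta R^{-2}(|x|/R)^{-5/2}\chi_{\{|x|>R\}}.
\]
The constant $\eta>0$ will depend only on $\Omega$. Let $\bar u$ be the mean of $u$ over $D_j$. The Sobolev--Poincar\'e inequality is scale invariant, so
\[
\|u-\bar u\|_{L^{2^*}(D_j)}\le C\|u\|,\qquad\bar u^2\le C\lambda^{-1}\varepsilon_j^{n-2}\|u\|^2.
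\]
Moreover, $\|V\|_{L^{n/2}}\le C\eta$ and $\int_{D_j}V\le C\eta R^{1/2}\varepsilon_j^{5/2-n}$. If $\eta$ is small, it follows that for large $j$ and all $u\in H^1(D_j)$,
\begin{equation}\label{hardy}
\int_{D_j}Vu^2\le\tfrac12\|u\|^2,\qquad\|u\|_{L^{2^*}(D_j\cap B_{R^2})}\le C\|u\|.
\end{equation}

Next let $\sigma=3(n-2)/4$ and $w=N_j(|x|^{-\sigma-2}\chi_{\{|x|>R\}})$. By \eqref{Nj}, we have $w\le C(|x|^{-\sigma}+\lambda^{-1}\varepsilon_j^\sigma)$. Since $|x|\le C/\varepsilon_j$ in $D_j$, this and the lower bound in \eqref{Nj} give, for large $j$,
\begin{equation}\label{w}
\begin{aligned}
w&\le CR^{-\sigma}(|x|/R)^{-\sigma+1/10}&&\mbox{for }|x|\ge R,\\
w&\ge cR^{-\sigma}&&\mbox{for }|x|=R.
\end{aligned}
\end{equation}
After decreasing $\eta$ once more, we have $Vw\le|x|^{-\sigma-2}$, that is,
\begin{equation}\label{wsup}
(-\Delta+\lambda_j-V)w\ge0\quad\mbox{in }D_j\setminus\overline{B_R}.
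\end{equation}

\emph{Step 2: the penalized problem.} Choose $0\le\phi_i\in C_c^\infty(\R^n)$ with $\|\phi_i\|_{L^{2^*}(\cO)}=1$ and $\|\nabla\phi_i\|_{L^2(\cO)}^2\to S$. Choose $R_i\to\infty$ with ${\rm spt}\,\phi_i\subset B_{R_i}$. Then choose $p_i\in(p_*,p^*)$ so close to $p^*$ that
\begin{equation}\label{pi}
(p^*-p_i)\log R_i\to0,\qquad\int_\cO\phi_i^{p_i+1}\to1.
\end{equation}
With $R=R_i$ and $p=p_i$, set
\[
g(x,t)=t_+^p\ \mbox{ for }|x|\le R,\qquad g(x,t)=\min\{t_+^p,V(x)t_+\}\ \mbox{ for }|x|>R.
\]
Let $F(x,t)=\int_0^tg(x,s)\,ds$ and $J(u)=\frac12\|u\|^2-\int_{D_j}F(x,u)$. Since $g(x,t)/t$ is nondecreasing for $t>0$, \eqref{hardy} gives
\begin{equation}\label{ps}
J(u)-\frac{J'(u)u}{p+1}\ge\frac12\Big(\frac12-\frac1{p+1}\Big)\|u\|^2.
\end{equation}
As $p<p^*$ and $D_j$ is bounded, $J$ satisfies the Palais--Smale condition. By \eqref{hardy} it also has the mountain pass geometry. For large $j$ we thus obtain a positive bounded critical point $u=u_{i,\lambda,j}$ with
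\begin{equation}\label{mp}
\max_{t\ge0}J(tu)=J(u)\le\max_{t\ge0}J(t\phi_i).
\end{equation}
The equality here follows from the monotonicity of $g(x,t)/t$. From $J'(u)u=0$ and \eqref{hardy} we also have
\begin{equation}\label{neh}
\tfrac12\|u\|^2\le\int_{D_j\cap B_R}u^{p+1}\le CR^2(\max u)^{p-1}\|u\|^2.
\end{equation}
Hence $\max u$ is bounded below independently of $j$.

It remains to find one index $i$ such that, for every $\lambda>0$ and all large $j$,
\begin{equation}\label{goal}
u^{p-1}\le V\quad\mbox{in }D_j\setminus\overline{B_R}.
\end{equation}
Then $u$ solves \eqref{resc}. Suppose that there is no such index. For each $i$ there is then some $\lambda$ for which \eqref{goal} fails for arbitrarily large $j$. Choose such a $j$ so large that Step 1 applies, $2^{j-2}>R_i^2$ and $\lambda_j\int\phi_i^2\le1/i$. Call the resulting function $u_i$. From now on, limits are taken as $i\to\infty$.

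\emph{Step 3: compactness.} By \eqref{pi} and \eqref{mp},
\begin{equation}\label{lev}
\limsup J(u_i)\le S^{n/2}/n.
\end{equation}
Thus $\|u_i\|$ is bounded, by \eqref{ps}. H\"older's inequality and \eqref{pi} give, for any $h$,
\begin{equation}\label{hol}
\int_{\cO\cap B_{R^2}}|h|^{p+1}\le(1+o(1))\|h\|_{L^{2^*}(\cO\cap B_{R^2})}^{p+1}.
\end{equation}
Together with \eqref{hardy} and \eqref{neh}, this shows that $\|u_i\|\ge c$.

Let $\zeta=1$ in $B_R$, $\zeta=2-\log|x|/\log R$ in $B_{R^2}\setminus B_R$, and $\zeta=0$ elsewhere. Then $\|\nabla\zeta\|_{L^n}\to0$. Testing the equation with $(1-\zeta)^2u_i$, we get
\[
\|(1-\zeta)u_i\|^2\le\int V(1-\zeta)^2u_i^2+\int|\nabla\zeta|^2u_i^2.
\]
By \eqref{hardy}, the function $v_i=\zeta u_i$ therefore satisfies $\|u_i-v_i\|\to0$. By \eqref{loc}, we may regard $v_i$ as an element of $H^1(\cO)$. Along a subsequence, $\|\nabla v_i\|_{L^2}^2\to\alpha$ and $\|v_i\|_{L^{2^*}}\to\beta$. Here $\beta>0$ by \eqref{neh} and \eqref{hol}. For fixed $t>0$,
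\[
\int F(x,tu_i)\le\int F(x,tv_i)+t^2\int Vu_i(u_i-v_i)\le\frac{(t\beta)^{2^*}}{2^*}+o(1).
\]
By \eqref{mp} and \eqref{lev}, we conclude that $t^2\alpha/2-(t\beta)^{2^*}/2^*\le S^{n/2}/n$ for all $t>0$. Maximizing over $t$ gives $\alpha\le S\beta^2$. By Lemma \ref{cc}, $\{v_i\}$ is precompact in $L^{2^*}(\cO)$. In particular,
\begin{equation}\label{tight}
\int_{\cO\cap\{R/2<|x|<2R\}}u_i^{2^*}\to0.
\end{equation}

\emph{Step 4: removing the penalty.} Reflect $\tilde u_i(x)=R^{2/(p-1)}u_i(Rx)$ evenly across $\{x_n=0\}$. It satisfies $-\Delta\tilde u_i\le\tilde u_i^{p-1}\tilde u_i$ in the annulus $1/2<|x|<2$. By \eqref{pi} and \eqref{tight}, it tends to zero there in $L^{2^*}$, so $\tilde u_i^{p-1}\to0$ in $L^{n/2}$. Testing with $\tilde u_i^{2^*-1}$ times a squared cutoff function shows that $\tilde u_i\to0$ locally in $L^{(2^*)^2/2}$. The potential $\tilde u_i^{p-1}$ is then locally bounded in $L^q$ for some fixed $q>n/2$. Moser's local bound gives
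\[
m_i:=\max_{|x|=R}u_i=o\big(R^{-2/(p-1)}\big).
\]

Outside $B_R$ we have $(-\Delta+\lambda_j-V)u_i\le0$, and this operator is coercive by \eqref{hardy}. We may therefore compare $u_i$ with $c^{-1}m_iR^\sigma w$. By \eqref{w} and \eqref{wsup},
\[
u_i\le Cm_i(|x|/R)^{-\sigma+1/10}\quad\mbox{in }D_j\setminus B_R.
\]
Finally,
\[
(p_i-1)\Big(\sigma-\frac1{10}\Big)\to3-\frac{2}{5(n-2)}>\frac52.
\]
Hence $u_i^{p-1}\le o(1)R^{-2}(|x|/R)^{-5/2}$ for $|x|>R$, and \eqref{goal} holds for large $i$. This contradicts the choice of $u_i$ and completes the proof.
\end{proof}

\section{Additional remarks}\label{rem}

\subsection{Smooth perturbations of the half-space}
The solutions $U_j$ in the proof of Theorem \ref{thm2} (1) satisfy $U_j\le CH$ and $\ell(U_j)\ge c$, uniformly in $j$. Letting $j\to\infty$ along a subsequence, we obtain a positive decaying Neumann solution of $-\Delta U=U^p$ in $\cO$. Thus, for every $p\in(p_*,p^*)$, the Liouville theorem for the half-space is destroyed by a smooth compactly supported deformation of the boundary. By Lemma \ref{liou} (a), no Lipschitz graph has this effect when $p\le p_*$.

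\subsection{The case $n=2$}
In the plane, bounded supersolutions of uniformly elliptic equations in divergence form are constant, as a logarithmic cutoff shows. By \eqref{refl}, there are no normalized solutions. Lemmas \ref{cpt} and \ref{blow} then give (P1) and (P2) for all $p>1$ on every bounded Lipschitz domain.

\subsection{The value of $p_n(M)$}
Corollary \ref{cor} identifies the two limits of $p_n(M)$, but our compactness arguments give no rates. We do not know the exact value of $p_n(M)$ for any $M>0$.

\begin{thebibliography}{99}

\bibitem{AM} Adimurthi and G. Mancini, \emph{The Neumann problem for elliptic equations with critical nonlinearity}, in: Nonlinear Analysis, Scuola Norm. Sup., Pisa, 1991, 9--25.

\bibitem{BH} R. F. Bass and P. Hsu, \emph{Some potential theory for reflecting Brownian motion in H\"older and Lipschitz domains}, Ann. Probab. 19 (1991), 486--508.

\bibitem{DQ} W. Dai and G. Qin, \emph{Liouville-type theorems for fractional and higher-order H\'enon--Hardy type equations via the method of scaling spheres}, Int. Math. Res. Not. (2023).

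\bibitem{DF} M. del Pino and P. Felmer, \emph{Local mountain passes for semilinear elliptic problems in unbounded domains}, Calc. Var. Partial Differential Equations 4 (1996), 121--137.

\bibitem{DK} J. Dolbeault and M. Kowalczyk, \emph{Uniqueness and rigidity in nonlinear elliptic equations, interpolation inequalities, and spectral estimates}, Ann. Fac. Sci. Toulouse Math. 26 (2017), 949--977.

\bibitem{DRW} O. Druet, F. Robert and J. Wei, \emph{The Lin--Ni's problem for mean convex domains}, Mem. Amer. Math. Soc. 218 (2012).

\bibitem{GS} B. Gidas and J. Spruck, \emph{A priori bounds for positive solutions of nonlinear elliptic equations}, Comm. Partial Differential Equations 6 (1981), 883--901.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{H} A. J. Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Res. Nat. Bur. Standards 49 (1952), 263--265.

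\bibitem{KLS} V. Kondratiev, V. Liskevich and Z. Sobol, \emph{Second-order semilinear elliptic inequalities in exterior domains}, J. Differential Equations 187 (2003), 429--455.

\bibitem{LZ} Y. Y. Li and M. Zhu, \emph{Uniqueness theorems through the method of moving spheres}, Duke Math. J. 80 (1995), 383--417.

\bibitem{LN} C.-S. Lin and W.-M. Ni, \emph{On the diffusion coefficient of a semilinear Neumann problem}, Lecture Notes in Math. 1340, Springer, 1988, 160--174.

\bibitem{LNT} C.-S. Lin, W.-M. Ni and I. Takagi, \emph{Large amplitude stationary solutions to a chemotaxis system}, J. Differential Equations 72 (1988), 1--27.

\bibitem{LSW} W. Littman, G. Stampacchia and H. F. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa 17 (1963), 43--77.

\bibitem{MR} P. J. McKenna and W. Reichel, \emph{A priori bounds for semilinear equations and a new class of critical exponents for Lipschitz domains}, J. Funct. Anal. 244 (2007), 220--246.

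\bibitem{MV} V. Moroz and J. Van Schaftingen, \emph{Semiclassical stationary states for nonlinear Schr\"odinger equations with fast decaying potentials}, Calc. Var. Partial Differential Equations 37 (2010), 1--27.

\bibitem{NT} W.-M. Ni and I. Takagi, \emph{On the Neumann problem for some semilinear elliptic equations and systems of activator-inhibitor type}, Trans. Amer. Math. Soc. 297 (1986), 351--368.

\bibitem{WWY} L. Wang, J. Wei and S. Yan, \emph{A Neumann problem with critical exponent in nonconvex domains and Lin--Ni's conjecture}, Trans. Amer. Math. Soc. 362 (2010), 4581--4615.

\bibitem{W} X.-J. Wang, \emph{Neumann problems of semilinear elliptic equations involving critical Sobolev exponents}, J. Differential Equations 93 (1991), 283--310.

\bibitem{WXY} J. Wei, B. Xu and W. Yang, \emph{On Lin--Ni's conjecture in dimensions four and six}, arXiv:1510.04355.

\bibitem{YZ} H. Yang and X. Zhang, \emph{On the critical Lin--Ni conjecture}, arXiv:2612.29019.

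\end{thebibliography}

\end{document}
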